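\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\re}{Re}

\title[Prime geodesics in mean square]{The second moment of the prime geodesic theorem for $\mathrm{PSL}(2,\Z[i])$ without the Kuznetsov trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chatzakos, Cherubini and Laaksonen proved that the error term in the prime geodesic theorem for the Picard group has mean square $O(V^{3+\eps}(V/Y)^{2/3})$ on $[V,V+Y]$. We give a short proof, with $5/8$ in place of $2/3$. It uses no Kuznetsov trace formula, no $L$-functions of cusp forms, no subconvexity, and no large sieve of Heath-Brown type. Their place is taken by the Cauchy--Schwarz and P\'olya--Vinogradov inequalities, applied to the cube of a character sum.
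\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=\mathrm{PSL}(2,\Z[i])$ and put
\[
\psi(X)=\sum_{N(P)\le X}\log N(P_0),\qquad E(X)=\psi(X)-\tfrac12X^2 .
\]
The sum is over the hyperbolic and loxodromic conjugacy classes $P$ of $\Gamma$, and $P_0$ is the primitive class underlying $P$. The main theorem of Chatzakos, Cherubini and Laaksonen \cite[Theorem 1.1]{CCL} is
\begin{equation}\label{ccl}
\frac1Y\int_V^{V+Y}|E(X)|^2\,dX\ll_\eps V^{3+\eps}\Big(\frac VY\Big)^{2/3}\qquad(V\ge Y\gg1).
\end{equation}
We prove the following, which contains \eqref{ccl} in its whole range.

\begin{theorem}
For $1\le Y\le V$ and $\eps>0$,
\[
\frac1Y\int_V^{V+Y}|E(X)|^2\,dX\ll_\eps V^{3+\eps}\Big(\frac VY\Big)^{5/8}.
\]
\end{theorem}

\subsection*{Previous work}
The Selberg trace formula alone gives Sarnak's bound $E(X)\ll X^{5/3+\eps}$ \cite{Sa} and the mean square bound $V^{16/5+\eps}(V/Y)^{2/5}$ \cite{BCCFL}. The proof of \eqref{ccl} in \cite{CCL} adds the Kuznetsov trace formula over $\Q(i)$, a detailed analysis of its Bessel transform, Rankin--Selberg theory, a bound of Hoffstein--Lockhart type, and a second moment estimate for symmetric square $L$-functions from \cite{BCCFL}.

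Kaneko \cite{K1} refined that method and obtained $V^{62/17+\eps}Y^{-12/17}$ for $Y\le V^{11/12}$. Under the mean Lindel\"of hypothesis for symmetric squares, his bound becomes $V^{18/5+\eps}Y^{-4/5}$ for $Y\le V^{3/4}$. A recent preprint of Li and Qi \cite{LQ} proves this hypothesis and deduces the pointwise exponent $36/23$.

Closest in method to this note is Kaneko's preprint \cite{K2}, which aims at sharper exponents. It also passes to a sum over traces, applies Poisson summation on discs, and bounds the sixth moment of an approximation error. There the sixth moment comes from the quadratic large sieve, a deep theorem going back to Heath-Brown \cite{HB}, and the Kuznetsov trace formula is still used. An earlier version of \cite{K2} announces a pointwise exponent below $3/2$, using also Weyl-strength subconvexity and a zero-density theorem.

\subsection*{What is new}
The contribution is the proof; the exponent $5/8$ is not a record. To our knowledge, all earlier proofs of \eqref{ccl} use the Kuznetsov trace formula. We show that both this formula and the quadratic large sieve can be dropped. All we need to know about the eigenvalues is how many lie in a unit interval.

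The reason is that the family of characters $\big(\frac{n^2-4}{\cdot}\big)$ with $|n|^2\ll V$ is sparse. It has $O(V)$ members, and P\'olya--Vinogradov bounds their correlations by $V^{2+\eps}$. They are therefore almost orthogonal on sums of length $V^3$, and so on cubes of sums of length $V$. Moduli of norm below $V$ can be handled by Weil's bound, so the two ranges meet.

The scheme of treating a smoothed $\psi$ spectrally and removing the smoothing arithmetically is due to Soundararajan and Young \cite{SY}, building on Bykovskii \cite{By}. It was carried over to $\Z[i]$ in \cite{BBCL}. Lemma~\ref{disc} combines the Poisson summation of \cite{BBCL} with the classical mean square argument for the circle problem \cite{Cr}. The duality argument in Lemma~\ref{sixth} is also classical; for real characters see Elliott \cite{El}.

\section{Notation and quoted results}

We may assume that $V$ is large. Put $W=V/Y$ and $I=[V,V+Y]$. We write $A\lle B$ if $|A|\ll_\eps V^\eps B$ for every $\eps>0$. For an interval $J$ let $\|F\|_J=(|J|^{-1}\int_J|F|^2)^{1/2}$. As usual $e(x)=e^{2\pi ix}$.

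The letters $n,m,k$ denote Gaussian integers, and $N(n)=|n|^2$. The letters $a,b,d,q$ denote nonzero Gaussian integers up to units, and $p$ denotes a Gaussian prime. We write $\tau$ and $\zeta$ for the divisor function and the zeta function of $\Q(i)$. By the divisor bound,
\begin{equation}\label{count}
\#\{n:\ x\le N(n)\le x+\ell\}\lle\ell\qquad(0\le x\ll V,\ \ 1\le\ell\ll V).
\end{equation}

We quote three results. The first two are also background in \cite{CCL}. The third is a form of the class number formula.

\smallskip\noindent
\textbf{(A) Explicit formula and Weyl bound} (\cite[Theorem 4.1]{Na}, \cite[(2.1)]{BCCFL}).
Let $1+t_j^2$ be the cuspidal Laplace eigenvalues on $\Gamma\backslash\mathbb H^3$. For $1\le U<X^{1/2}$,
\[
E(X)=2\re\sum_{0<t_j\le U}\frac{X^{1+it_j}}{1+it_j}+O\Big(\frac{X^2\log X}{U}\Big).
\]
Moreover $\#\{j:t\le t_j\le t+1\}\ll(1+t)^2$ for $t\ge0$.

\smallskip\noindent
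\textbf{(B) Weil's bound} (\cite[(3.5)]{Mo}). We have
\[
S(k;q):=\sum_{y\in(\Z[i]/q)^\times}e\Big(\re\frac{k(y+y^{-1})}q\Big)\ll\tau(q)\,|(k,q)|\,|q|.
\]

\smallskip\noindent
\textbf{(C) Class number identity} (\cite[Theorem 3.1]{BBCL}, from \cite{CWZ}).
Let $\rho_q(n)$ be the number of solutions of $y^2-ny+1\equiv0\pmod q$. Let $\alpha_n$ be a complex root of $y^2-ny+1$ with $|\alpha_n|\ge1$. Define
\[
\cL_n(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_q\frac{\rho_q(n)}{N(q)^s}=\sum_q\frac{\lambda_q(n)}{N(q)^s}
\]
for $\re s>1$, and elsewhere by analytic continuation. There is an absolute constant $C$ such that, for $X>2$,
\[
\psi(X)=C\sum_{1<|\alpha_n|^2\le X}|n^2-4|\,\cL_n(1)+O(X).
\]
The error term only accounts for torsion and is much smaller, but $O(X)$ is all we need.

\smallskip
We also use quadratic reciprocity in the following form. For $0\ne\delta\in\Z[i]$, the quadratic residue symbol $q\mapsto\big(\frac\delta q\big)$, set equal to $0$ unless $(q,2\delta)=1$, is a Dirichlet character modulo $4\delta$. It is trivial on units, and it is principal only if $\delta$ is a square.

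\section{Two mean square estimates}

Suppose that at most $\nu$ terms of a finite real sequence $(\xi_j)$ lie in any interval of length $1/H$. Then, on any interval $J$ of length $\asymp H$,
\begin{equation}\label{mv}
\Big\|\sum_jc_je(\xi_jx)\Big\|_J^2\ll\sum_{j,l}|c_jc_l|\,e^{-\pi H^2(\xi_j-\xi_l)^2}\ll\nu\sum_j|c_j|^2 .
\end{equation}
To see this, majorize the indicator of $J$ by a Gaussian of width $H$, expand the square, and use $2|c_jc_l|\le|c_j|^2+|c_l|^2$.

Fix a smooth even function $\omega\ge0$, supported in $[-1,1]$, with integral $1$. For a parameter $T\ge2$ put
\[
X_u=X(1+u/T),\qquad\cM F(X)=\int F(X_u)\,\omega(u)\,du .
\]

\begin{lemma}\label{spec}
We have $\|\cM E\|_I\lle V^{3/2}+VT^{3/2}W^{1/2}$.
\end{lemma}

\begin{proof}
Apply (A) with $U=\frac12V^{1/2}$, so that the error term is $\lle V^{3/2}$. The operator $\cM$ multiplies $X^{1+it}$ by
\[
\int(1+u/T)^{1+it}\omega(u)\,du\ll\min\big(1,T^2(1+t)^{-2}\big),
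\]
as one sees on integrating by parts twice. Split the $t_j$ into $O(\log V)$ dyadic blocks $K\le1+t_j<2K$. A block has $O(K^3)$ terms. In the variable $x=\log X$ the interval $I$ has length $\asymp1/W$, so \eqref{mv} applies with $\nu\ll WK^2$. The block therefore has norm
\[
\ll V(WK^2\cdot K^3)^{1/2}K^{-1}\min(1,T^2K^{-2})\le VT^{3/2}W^{1/2}.\qedhere
\]
\end{proof}

Next put $\beta_q=\pi S(0;q)/N(q)\in(0,\pi]$ and
\[
P_q(X)=\sum_{N(n)\le X}\rho_q(n)-\beta_qX .
\]

\begin{lemma}\label{disc}
If $N(q)\le V$ and $\frac12\le c\le\frac32$, then $\|P_q\|_{cI}\lle V^{1/2}+|q|W^{1/2}$.
\end{lemma}

\begin{proof}
Put $R=V^{1/2}$ and $H=R/W$. Fix a smooth function $\eta\ge0$ on $\C$, supported in the unit disc, with integral $1$. Let $g_r$ be the convolution of $\eta$ with the indicator of the disc $|z|\le r$, and set
\[
Q(r)=\sum_n\rho_q(n)g_r(n)-\beta_qr^2 .
\]
The indicator lies between $g_{r-1}$ and $g_{r+1}$, and $\rho_q\ge0$. Hence
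\[
|P_q(r^2)|\le|Q(r-1)|+|Q(r+1)|+O(r).
\]
It thus suffices to bound $\|Q\|_J$ for intervals $J$ of length $\asymp H$ on which $r\asymp R$.

Note that $\rho_q(n)$ counts the units $y$ modulo $q$ with $n\equiv y+y^{-1}$. With $\hat g(\xi)=\int_\C g(z)e(-\re\xi z)\,dz$, Poisson summation in each of these residue classes gives
\[
Q(r)=\frac1{|q|^2}\sum_{k\ne0}S(k;q)\,\hat g_r(k/q).
\]
By the standard asymptotic formula for the Fourier transform of a disc,
\begin{equation}\label{ft}
\hat g_r(\xi)=\hat\eta(\xi)\Big(\frac{r^{1/2}}{\pi|\xi|^{3/2}}\cos\big(2\pi r|\xi|-\tfrac{3\pi}4\big)+O\big(r^{-1/2}|\xi|^{-5/2}\big)\Big).
\end{equation}

Consider a block $K\le|k|<2K$, where $K=1,2,4,\dots$. On it we have $\hat\eta(k/q)\ll\theta_K:=\min(1,|q|/K)$. Each $d\mid q$ divides $O(K^2/|d|^2)$ of these $k$, so (B) gives
\[
\sum_{K\le|k|<2K}|S(k;q)|^2\lle|q|^2K^2 .
\]
Hence the $O$-term in \eqref{ft} contributes
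\[
\lle\theta_K\,|q|^{-2}\cdot|q|K^2\cdot R^{-1/2}(|q|/K)^{5/2}\le\theta_KR .
\]
The cosine term gives $r^{1/2}$ times an exponential sum in $r$ with frequencies $\pm|k|/|q|$. An annulus of outer radius at most $2K$ and width $|q|/H$ contains $O(K(1+|q|/H))$ lattice points, and this bounds $\nu$ in \eqref{mv}. So the cosine term has mean square
\[
\lle R\cdot K\Big(1+\frac{|q|}H\Big)\cdot\frac{|q|^2K^2}{|q|^4}\Big(\frac{|q|}K\Big)^3\theta_K^2
=\big(R|q|+|q|^2W\big)\theta_K^2 .
\]
Since $|q|\le R$ and $\sum_K\theta_K\ll\log V$, the triangle inequality completes the proof.
\end{proof}

\section{A sixth moment}

In this section $4<N(n)\le4V$, and $\cN$ is any set of such $n$. The number $n^2-4$ is not a square, since otherwise $\alpha_n$ would be a unit of $\Z[i]$ and $|n|\le2$. Put
\[
\chi_n(b)=\Big(\frac{n^2-4}b\Big),\qquad A_n(y)=\sum_{N(b)\le y}\chi_n(b).
\]

\begin{lemma}\label{sixth}
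For $1\le y\le V^4$ we have $\sum_{n\in\cN}A_n(y)^6\lle y^6+|\cN|V^2y^3$.
\end{lemma}

\begin{proof}
Put $M=y^3$ and $G(n,m)=\sum_q\chi_n(q)\chi_m(q)e^{-\pi N(q)/M}$. Trivially $G(n,m)\ll M$.

First, for given $n$, the character $\chi_n\chi_m$ is principal for only $O(\log V)$ values $m\in\cN$. Indeed, for such $m$ the root $\alpha_m$ lies in the group of units of $\Q(i,\alpha_n)$ with norm $1$ over $\Q(i)$. Every $\alpha$ in this group has $\alpha+\alpha^{-1}\in\Z[i]$, so the number with $\frac12\le|\alpha|\le2$ is absolutely bounded. Taking quotients, the same is true in each range $x\le|\alpha|\le2x$. The claim follows because $1\le|\alpha_m|\ll V^{1/2}$ and $\alpha_m$ determines $m$.

Second, $G(n,m)\lle V^2$ for all other $m$. This is the P\'olya--Vinogradov bound, and we recall the proof. If $\chi$ is a nonprincipal primitive character modulo $f$, its Gauss sums have absolute value at most $|f|$ and vanish at frequency $0$. So for every $x>0$, Poisson summation gives
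\[
\Big|\sum_{z\in\Z[i]}\chi(z)e^{-\pi N(z)/x}\Big|\le\frac x{|f|}\sum_{k\ne0}e^{-\pi xN(k)/N(f)}\ll|f|.
\]
For an imprimitive nonprincipal character, M\"obius inversion costs a factor $\tau(f)$. In our case $f=4(n^2-4)(m^2-4)\ll V^2$.

Together these two facts give $\sum_{m\in\cN}|G(n,m)|\lle M+|\cN|V^2$. Now write
\[
x_n:=A_n(y)^3=\sum_{N(q)\le M}c_q\chi_n(q),
\]
where $0\le c_q\le\tau(q)^2$ and $c_q$ does not depend on $n$. The sum to be bounded is $\Sigma=\sum_nx_n^2=\sum_qc_q\sum_nx_n\chi_n(q)$. By Cauchy--Schwarz and $2|x_nx_m|\le x_n^2+x_m^2$,
\[
\Sigma^2\lle M\sum_qe^{-\pi N(q)/M}\Big(\sum_nx_n\chi_n(q)\Big)^2
=M\sum_{n,m}x_nx_mG(n,m)\lle M\big(M+|\cN|V^2\big)\Sigma .\qedhere
\]
\end{proof}

\begin{lemma}\label{approx}
We have $\cL_n(1)\lle1$. Moreover, for $2\le Z\le V$ there are numbers $\gamma_q$, independent of $n$, with $\sum_q|\gamma_q|\lle1$, such that
\[
\cL_n(1)=\sum_{N(q)\le Z}\gamma_q\rho_q(n)+\Delta_n,\qquad
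\sum_{n\in\cN}|\Delta_n|^6\lle1+|\cN|V^2Z^{-3}.
\]
\end{lemma}

\begin{proof}
The function $\rho_q(n)$ is multiplicative in $q$. If $p\nmid2(n^2-4)$, then $\rho_{p^j}(n)=1+\chi_n(p)$ for all $j\ge1$ by Hensel's lemma. The Euler factor of $\cL_n(s)$ at such a prime is therefore $(1-\chi_n(p)N(p)^{-s})^{-1}$. Thus
\[
\cL_n(s)=\sum_a\frac{\kappa_a}{N(a)^s}\sum_b\frac{\chi_n(b)}{N(b)^s},
\]
where the first series, which depends on $n$, is the product of the Euler factors at the primes dividing $2(n^2-4)$.

At every prime we have $\rho_{p^j}(n)\le2N(p)^{j/2}$. Indeed, two roots $y,y_0$ satisfy $p^j\mid(y-y_0)(y+y_0-n)$, so $y\equiv y_0$ or $y\equiv n-y_0$ modulo $p^{\lceil j/2\rceil}$. Hence $\sum_a|\kappa_a|N(a)^{-1/2-\eps}$ is a product of factors $O_\eps(1)$, one for each prime dividing $2(n^2-4)$, and so it is $O_\eps(V^\eps)$. It follows that
\begin{equation}\label{kappa}
\sum_{N(a)\ge x}\frac{|\kappa_a|}{N(a)}\lle\min(1,x^{-1/2})\qquad(0<x\le V).
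\end{equation}

The character $\chi_n$ sums to zero over each period square, and these squares have side $O(V)$. Tiling a disc by them gives
\begin{equation}\label{triv}
A_n(y)\ll\min(y,Vy^{1/2}).
\end{equation}
So the series over $b$, ordered by norm, converges for $\re s>\frac12$. At $s=1$ it equals $\int_1^\infty A_n(y)y^{-2}\,dy\ll\log V$. With \eqref{kappa} this proves $\cL_n(1)\lle1$.

Fix a smooth function $w$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. The Dirichlet coefficients $\sigma_d$ of $\zeta(2s)/\zeta(s)$ are $\pm1$, and
\[
\sum_q\frac{\lambda_q(n)}{N(q)}w\Big(\frac{N(q)}Z\Big)=\sum_{N(q)\le Z}\gamma_q\rho_q(n),\qquad
\gamma_q:=\sum_d\frac{\sigma_d}{N(dq)}w\Big(\frac{N(dq)}Z\Big).
\]
Clearly $\sum_q|\gamma_q|\ll\log^2V$. The remainder is
\[
\Delta_n=\sum_a\frac{\kappa_a}{N(a)}\sum_b\frac{\chi_n(b)}{N(b)}\Big(1-w\Big(\frac{N(ab)}Z\Big)\Big).
\]
The function $y\mapsto y^{-1}(1-w(N(a)y/Z))$ has derivative $O(y^{-2})$, and it vanishes unless $N(a)\ge Z/(2y)$. Partial summation in $b$, followed by \eqref{kappa}, gives
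\[
\Delta_n\lle\int_1^\infty|A_n(y)|\min\big(1,(y/Z)^{1/2}\big)\frac{dy}{y^2}.
\]
By \eqref{triv} the range $y>V^4$ contributes $O(1/V)$, and $|\cN|\ll V$. So Minkowski's inequality and Lemma~\ref{sixth} give
\begin{align*}
\Big(\sum_{n\in\cN}|\Delta_n|^6\Big)^{1/6}
&\lle1+\int_1^{V^4}\big(y+|\cN|^{1/6}V^{1/3}y^{1/2}\big)\min\big(1,(y/Z)^{1/2}\big)\frac{dy}{y^2}\\
&\lle1+|\cN|^{1/6}V^{1/3}Z^{-1/2}.\qedhere
\end{align*}
\end{proof}

\section{Proof of the theorem}

Choose
\[
T=V^{1/3}W^{-1/8},\qquad Z=VW^{-3/8},\qquad h=2V/T .
\]
Since $1\le W\le V$ and $V$ is large, we have $T\ge2$, $2\le Z\le V$ and $V^{2/3}\le h\le V/2$. Let $X\in I$ and $|u|\le1$, so that $|X_u-X|\le h$. Because $\omega$ is even, $\cM$ fixes linear functions and changes $X^2$ by $O(h^2)$. Hence
\begin{equation}\label{split}
E(X)=\cM E(X)+\int\big(\psi(X)-\psi(X_u)\big)\omega(u)\,du+O(h^2).
\end{equation}

We evaluate $\psi(X)-\psi(X_u)$ by (C), using \eqref{count} and $\cL_n(1)\lle1$. Since $n=\alpha_n+\alpha_n^{-1}$, we have $|\alpha_n|^2=N(n)+O(1)$. Replacing $|\alpha_n|^2$ by $N(n)$ in the range of summation therefore costs $\lle V$. Replacing the weight $|n^2-4|=X+O(h)$ by $X$ costs $\lle h^2$. As $V\le h^2$, we obtain
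\[
\psi(X)-\psi(X_u)=CX\big(B(X)-B(X_u)\big)+O(V^\eps h^2),\qquad B(X):=\sum_{4<N(n)\le X}\cL_n(1).
\]
By Lemma~\ref{approx},
\[
B(X)-B(X_u)=\sum_{N(q)\le Z}\gamma_q\Big(\beta_q(X-X_u)+P_q(X)-P_q(X_u)\Big)+O\big(D(X)\big),
\]
where $D(X)=\sum_{|N(n)-X|\le h}|\Delta_n|$. The terms $\beta_q(X-X_u)$ are odd in $u$, so they disappear from \eqref{split}. In particular we never need the value of $C$. Lemmas~\ref{spec} and~\ref{disc}, the latter with $c=1$ and $c=1+u/T$, now give
\begin{equation}\label{main}
V^{-1}\|E\|_I\lle V^{1/2}+T^{3/2}W^{1/2}+(ZW)^{1/2}+\|D\|_I+h^2/V .
\end{equation}

It remains to bound $D$. Let $\cN=\{n:V-h\le N(n)\le V+Y+h\}$, so that $|\cN|\lle Y+h$ by \eqref{count}. The sum $D(X)$ has $\lle h$ terms. Each $n\in\cN$ occurs in it for a proportion at most $\min(1,2h/Y)\ll h/(Y+h)$ of the points $X\in I$. By H\"older's inequality and Lemma~\ref{approx},
\[
\|D\|_I^6\le\frac1Y\int_ID(X)^6\,dX\lle\frac{h^6}{Y+h}\sum_{n\in\cN}|\Delta_n|^6\lle h^6\big(V^2Z^{-3}+Y^{-1}\big).
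\]
Thus $\|D\|_I\lle hV^{1/3}Z^{-1/2}+hY^{-1/6}$.

With our choice of parameters,
\[
T^{3/2}W^{1/2}=(ZW)^{1/2}=\tfrac12hV^{1/3}Z^{-1/2}=V^{1/2}W^{5/16}.
\]
The remaining terms are $V^{1/2}$, $hY^{-1/6}=2V^{1/2}W^{7/24}$ and $h^2/V=4V^{1/3}W^{1/4}$, all of which are $O(V^{1/2}W^{5/16})$. So \eqref{main} gives $\|E\|_I^2\lle V^3W^{5/8}$, which is the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BCCFL} O. Balkanova, D. Chatzakos, G. Cherubini, D. Frolenkov and N. Laaksonen, \emph{Prime geodesic theorem in the 3-dimensional hyperbolic space}, Trans. Amer. Math. Soc. 372 (2019), 5355--5374.

\bibitem{BBCL} A. Balog, A. Bir\'o, G. Cherubini and N. Laaksonen, \emph{Bykovskii-type theorem for the Picard manifold}, Int. Math. Res. Not. (2022); arXiv:1911.01800.

\bibitem{By} V. A. Bykovskii, \emph{Density theorems and the mean value of arithmetic functions on short intervals}, Zap. Nauchn. Sem. POMI 212 (1994), 56--70.

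\bibitem{CCL} D. Chatzakos, G. Cherubini and N. Laaksonen, \emph{Second moment of the prime geodesic theorem for $\mathrm{PSL}(2,\Z[i])$}, Math. Z. 300 (2022); arXiv:1812.11916.

\bibitem{CWZ} G. Cherubini, H. Wu and G. Z\'abr\'adi, \emph{On Kuznetsov--Bykovskii's formula of counting prime geodesics}, Math. Z. 300 (2022); arXiv:1901.03824.

\bibitem{Cr} H. Cram\'er, \emph{\"Uber zwei S\"atze des Herrn G. H. Hardy}, Math. Z. 15 (1922), 201--210.

\bibitem{El} P. D. T. A. Elliott, \emph{On the mean value of $f(p)$}, Proc. London Math. Soc. (3) 21 (1970), 28--96.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem{K1} I. Kaneko, \emph{The prime geodesic theorem for $\mathrm{PSL}_2(\Z[i])$ and spectral exponential sums}, Algebra Number Theory 16 (2022), 1845--1887; arXiv:1903.05111.

\bibitem{K2} I. Kaneko, \emph{The prime geodesic theorem for Bianchi orbifolds}, arXiv:2403.06626. An earlier version is titled \emph{The prime geodesic theorem for the Picard orbifold}.

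\bibitem{LQ} C. Li and Z. Qi, \emph{Mean Lindel\"of hypothesis and prime geodesic theorem on Bianchi manifolds}, arXiv:2609.16181.

\bibitem{Mo} Y. Motohashi, \emph{Trace formula over the hyperbolic upper half space}, in: Analytic Number Theory (Kyoto, 1996), London Math. Soc. Lecture Note Ser. 247, Cambridge Univ. Press, 1997, 265--286.

\bibitem{Na} M. Nakasuji, \emph{Prime geodesic theorem via the explicit formula of $\Psi$ for hyperbolic 3-manifolds}, Proc. Japan Acad. Ser. A 77 (2001), 130--133.

\bibitem{Sa} P. Sarnak, \emph{The arithmetic and geometry of some hyperbolic three-manifolds}, Acta Math. 151 (1983), 253--295.

\bibitem{SY} K. Soundararajan and M. P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. 676 (2013), 105--120.

\end{thebibliography}

\end{document}
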